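# Row operations suffice: a short proof of Hazrat's isomorphism theorem for Leavitt path algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hazrat proved that a purely infinite simple unital Leavitt path algebra is determined up to isomorphism by its pointed graded Grothendieck group. His proof rests on the flow equivalence theorems of Franks, Parry–Sullivan and Huang. We give a short proof that uses none of them. By adding sources we put the two graphs on one vertex set, where their matrices differ by row operations alone, and each of these operations is an explicit isomorphism of algebras. The argument also reproves the classification theorem of Abrams, Louly, Pardo and Smith, and Franks' theorem.

## 1. Introduction

Fix a field $K$. Let $E=(E^0,E^1,s,r)$ be a finite directed graph with adjacency matrix $A_E$. The Leavitt path algebra $L(E)$ is the $K$-algebra generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
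$$s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),\qquad v=\sum_{s(e)=v}ee^*.$$
The last relation is imposed when $v$ is not a sink. The algebra is $\mathbb Z$-graded by $\deg e=1$ and $\deg e^*=-1$. Its graded Grothendieck group $K_0^{\rm gr}(L(E))$ is a $\mathbb Z[x,x^{-1}]$-module via $x[P]=[P(1)]$.

**Theorem A** (Hazrat [Ha]). *Let $E,F$ be finite graphs with $L(E)$ and $L(F)$ purely infinite simple. Suppose there is a $\mathbb Z[x,x^{-1}]$-module isomorphism $K_0^{\rm gr}(L(E))\to K_0^{\rm gr}(L(F))$ taking $[L(E)]$ to $[L(F)]$. Then $L(E)\cong L(F)$ as $K$-algebras.*

Sources are allowed. Hazrat also assumes that the isomorphism preserves order, which we do not need.

Let $G_E$ be the quotient of $\mathbb Z^{E^0}$ by the subgroup generated by the rows of $I-A_E$. Let $\mathbf 1_E\in\mathbb Z^{E^0}$ be the all-ones vector. We deduce Theorem A from the following theorem, which we prove in full.

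**Theorem B** (Abrams–Louly–Pardo–Smith [ALPS]). *Let $E,F$ be finite graphs with $L(E)$ and $L(F)$ purely infinite simple. Suppose that $\det(I-A_E)=\det(I-A_F)$ and that some isomorphism $G_E\to G_F$ takes $[\mathbf 1_E]$ to $[\mathbf 1_F]$. Then $L(E)\cong L(F)$ as $K$-algebras.*

### Previous work

The proof in [Ha] uses Krieger's theorem to obtain a shift equivalence and then follows [ALPS]:

1. Franks' classification [F] gives a flow equivalence.
2. The Parry–Sullivan theorem [PS] decomposes it into in-splittings, out-splittings, expansions and their inverses.
3. Each of these moves, as well as source removal, gives a Morita equivalence.
4. Huang's theorem [Hu], that every automorphism of $G_E$ is induced by a flow equivalence, corrects the position of the unit.

Boyle [B1] gave another approach to the theorems of Franks and Huang, by factoring two-sided matrix equivalences into positive row and column operations. Building on it, he proved that shift equivalence implies flow equivalence for all shifts of finite type [B2]. Brix and Ruiz [BR] proved a unital counterpart. Every earlier proof of Theorem A that I know passes through the Franks–Huang theorems or this factorisation theory.

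Ara and Pardo [AP] obtained a graded isomorphism up to a twist. Bilich and Dor-On [BD] recently showed that the isomorphism in Theorem A cannot in general be chosen graded.

### What is new

The contribution is the proof, which makes two simplifications.

* **The isomorphism $G_E\to G_F$ is built into the graphs.** We adjoin the vertices of each graph to the other as sources. This eliminates column operations, splittings and canonical forms for the graphs. It also eliminates Huang's theorem, since no automorphism remains to be corrected.
* **The remaining one-sided problem has a three-step solution.** Row operations are easy to carry out while one positive row stays fixed. Three such stages always suffice (Lemma 2).

Several ingredients are borrowed. The row move goes back to Franks [F]; see [S] for its use with graph algebras. Reduction to positive matrices occurs in [F, B1], and Lemma 2 is a one-sided relative of the positive factorisation in [B1, §5]. Comparing two presentations on the union of their generators is the classical device of Tietze and Fitting, also used in [B2].

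### Results used without proof

Besides elementary linear algebra over $\mathbb Z$ and basic properties of $K_0$, we use only the following standard facts.

* **(F1)** $L(E)$ is spanned by the elements $\alpha\beta^*$, where $\alpha,\beta$ are paths with $r(\alpha)=r(\beta)$, and these elements are nonzero [AAS, Chapter 1].
* **(F2)** If $L(E)$ is purely infinite simple, then every vertex connects to a cycle, every cycle has an exit, and the only hereditary saturated sets of vertices are $\emptyset$ and $E^0$ [AA, Theorem 11].
* **(F3)** If $R$ is a $\mathbb Z$-graded ring with $1\in R_1R_{-1}$ and $1\in R_{-1}R_1$, then $-\otimes_{R_0}R$ induces an isomorphism $K_0(R_0)\to K_0^{\rm gr}(R)$ [D, Theorem 2.8].
* **(F4)** If a module over a commutative ring is presented by a square matrix, the ideal generated by its determinant depends only on the module [E, §20.2].

The last two are used only to pass from Theorem B to Theorem A.

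## 2. Row operations on graphs

From now on, graphs are finite and have no sinks. Let $E$ have vertex set $V$. We regard $V$ as the standard basis of the group $\mathbb Z^V$ of row vectors, and write $a(u)$ for the $u$-entry of a vector $a$.

Put $M_E=A_E-I$. Its rows are
$$m_u=\sum_{s(e)=u}r(e)-u\qquad(u\in V).$$
They generate the *row lattice* $\Lambda_E$, so $G_E=\mathbb Z^V/\Lambda_E$. We identify graphs having the same matrix. A vector or matrix is *positive* if all its entries are strictly positive. The graph $E$ is *positive* if $M_E$ is.

**The move.** Let $e$ be an edge from $u$ to $w\ne u$. Delete $e$, and for each edge $f$ with $s(f)=w$ insert an edge $[ef]$ from $u$ to $r(f)$. This replaces $m_u$ by $m_u+m_w$ and leaves the other rows unchanged.

Write $\sim$ for the equivalence relation on graphs, or on their matrices $M_E$, generated by this move. Thus, for $u\ne w$:

* we may add row $w$ to row $u$ if the $(u,w)$ entry is positive;
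* we may subtract row $w$ from row $u$ if the resulting row is nonnegative and has positive $w$-entry.

In particular, any row addition or subtraction between two positive matrices is allowed. Equivalent matrices have the same row lattice and the same determinant.

**Admissible graphs.** Call $H\subseteq V$ *closed* if, for every vertex $u$,
$$u\in H\iff\text{every edge leaving }u\text{ ends in }H.\tag{1}$$
For graphs without sinks, this is the definition of a hereditary saturated set. A move does not change the closed sets. Indeed, condition (1) is unchanged at every vertex other than $u$, and given (1) at $w$, the old and new conditions at $u$ are equivalent.

Call $E$ *admissible* if its only closed sets are $\emptyset$ and $V$, and some vertex on a cycle emits at least two edges. By (F2), if $L(E)$ is purely infinite simple, then $E$ has no sinks and is admissible.

If the only closed sets are $\emptyset$ and $V$, then *every vertex has a path to any given vertex $v$ on a cycle*. This is because the vertices with no path to $v$ form a closed set that omits $v$.

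**Lemma 1.** *Let $E$ be admissible, and let $v$ be a vertex on a cycle that emits at least two edges. Suppose some vertex $z$ emits exactly one edge, and that this edge ends at $v$. Then $E$ is equivalent to a positive graph.*

*Proof.* **Step 1: two nonnegative rows.** Choose two edges leaving $v$. Extend each to a path that ends at its first return to $v$. If such a path is not a loop, applying the move to its first edge shortens it, and affects neither the other path nor the row $m_z=v-z$. We may therefore assume that $v$ has two loops. Then $m:=m_v$ is nonnegative and $m(v)\ge1$.

Subtract row $z$ from row $v$, and then add row $v$ to row $z$:
$$(m_v,m_z)=(m,\;v-z)\ \longmapsto\ (m-v+z,\;v-z)\ \longmapsto\ (m-v+z,\;m).$$
Both operations are allowed, and the result satisfies
$$m_v\ge0,\qquad m_z\ge0,\qquad m_v(z)>0,\qquad m_z(v)>0.\tag{2}$$
Whenever (2) holds, either of these two rows may be added to the other, and (2) persists.

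**Step 2: one positive row.** Among the equivalent graphs satisfying (2), choose one for which the support $H$ of $m_v$ is maximal. Since $m_z$ can be added to $m_v$, its support lies in $H$. Hence $v,z\in H$, and (1) holds at $v$ and at $z$.

Suppose (1) fails at some other vertex $u$. Add row $v$ to row $z$ once, and then add row $z$ to row $v$ repeatedly. This keeps the support of $m_v$ equal to $H$, and achieves $m_v(h)>|m_u(h)|$ for all $h\in H$. There are two cases.

* If $u\in H$, some edge from $u$ ends outside $H$. Add row $u$ to row $v$.
* If $u\notin H$, all edges from $u$ end in $H$. Subtract row $u$ from row $v$. The new $u$-entry is $1$.

In both cases the operation is allowed, (2) still holds, and the support of $m_v$ strictly contains $H$. This contradicts maximality. So $H$ is closed, whence $H=V$ and $m_v$ is positive.

**Step 3: all rows positive.** Every vertex has a path to $v$. So if some row is not positive, there is an edge from a vertex $u$ whose row is not positive to a vertex $w$ whose row is. All entries of $m_u$ are at least $-1$, so adding row $w$ to row $u$ twice makes it positive. Repeat until all rows are positive. ∎

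**Lemma 2.** *Let $n\ge3$. If two positive $n\times n$ integer matrices $M,M'$ have the same row lattice and the same determinant, then $M\sim M'$.*

*Proof.* **Step 1: $M'=UM$ for some $U\in SL_n(\mathbb Z)$.** Let $D$ be the $n\times n$ matrix whose rows are a basis of the common lattice, followed by zero rows if necessary. A surjection onto a free abelian group splits, so $M=CD$ and $M'=C'D$ with $C,C'\in GL_n(\mathbb Z)$.

If $\det D\neq0$, then $\det C=\det C'$. Otherwise the last row of $D$ is zero, and we arrange $\det C=\det C'$ by changing the sign of the last column of $C$ if necessary. Take $U=C'C^{-1}$.

**Step 2: keeping one row fixed.** Let $\varepsilon_1,\dots,\varepsilon_n$ be the rows of $I$. We claim:

> If $X$ and $SX$ are positive, and $S\in SL_n(\mathbb Z)$ has $i$-th row $\varepsilon_i$, then $X\sim SX$.

Let $\rho$ be the common $i$-th row of $X$ and $SX$. Call two integer matrices with $i$-th row $\rho$ *congruent* if their corresponding rows differ by integer multiples of $\rho$. Since $\rho$ is positive, every congruence class contains positive matrices. Any two positive members of a class are equivalent, because adding row $i$ to the other rows takes both to a common matrix.

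For distinct $j,k\ne i$, adding row $k$ to row $j$ permutes the congruence classes. It also takes each positive matrix to an equivalent positive matrix. Hence two classes related by a sequence of these operations and their inverses have equivalent positive members.

Deleting row and column $i$ from $S$ leaves an element of $SL_{n-1}(\mathbb Z)$, which is a product of elementary matrices. So the classes of $X$ and $SX$ are related in this way. This proves the claim.

**Step 3: three applications of the claim.** Let $b$ be the first row of $U$. Since $n\ge3$, there is a surjective homomorphism $\lambda:\mathbb Z^n\to\mathbb Z$ vanishing on $\varepsilon_1$ and $b$. Choose $c$ with $\lambda(c)=1$. After adding a large multiple of $\varepsilon_1$ to $c$, we may assume that $cM$ is positive.

Each of $\varepsilon_1$ and $b$ is primitive, so each extends to a basis of $\ker\lambda$. Adjoining $c$ gives two bases of $\mathbb Z^n$. Thus there are $U_1,U_2\in GL_n(\mathbb Z)$ whose first two rows are $(\varepsilon_1,c)$ and $(b,c)$ respectively.

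Change the signs of their third rows, if necessary, to make both determinants $1$. Then add large multiples of $c$ to rows $3,\dots,n$. Since $\varepsilon_1M$, $bM$ and $cM$ are positive, this makes $U_1M$ and $U_2M$ positive.

Consecutive matrices in the list $I,U_1,U_2,U$ share their first, second and first rows respectively. The claim therefore applies with $S=U_1$, $S=U_2U_1^{-1}$ and $S=UU_2^{-1}$, and gives
$$M\sim U_1M\sim U_2M\sim UM=M'.\qquad∎$$

**Adding sources.** To *add sources* to $E$ is to adjoin new vertices, each emitting at least one edge, with all new edges going from new vertices to old ones. The resulting matrix has the form
$$\begin{pmatrix}M_E&0\\ R&-I\end{pmatrix}.$$
This does not change $\det(I-A_E)$. Nor does it change $G_E$, since each new row just expresses a new generator in terms of the old ones. It preserves admissibility, because a closed set meets $E^0$ in a closed set and is determined by that intersection.

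**Proposition 3.** *Let $E,F$ be admissible graphs with disjoint vertex sets and $\det(I-A_E)=\det(I-A_F)$. Let $\varphi:G_E\to G_F$ be any isomorphism. By adding sources twice to each of $E$ and $F$, one can obtain graphs $\widehat E,\widehat F$ on a common vertex set such that:*

1. *$\widehat E\sim T\sim\widehat F$ for some positive graph $T$;*
2. *$a-b\in\Lambda_T$ whenever $a\in\mathbb Z^{E^0}$ and $b\in\mathbb Z^{F^0}$ satisfy $\varphi[a]=[b]$.*

*Proof.* Add one source to each graph, to serve as the vertex $z$ of Lemma 1. Call the results $E_1$ and $F_1$. Use $\varphi$ to identify $G_{E_1}=G_E$ and $G_{F_1}=G_F$ with a single group $G$. Put $V=E_1^0\sqcup F_1^0$, so that $|V|\ge4$. Let $\pi:\mathbb Z^V\to G$ send each vertex to its class.

By Lemma 1, $\Lambda_{E_1}$ contains a positive vector. So every element of $G$ is represented by a positive vector of $\mathbb Z^{E_1^0}$. For each $y\in F_1^0$, choose such a representative $R_y$ of $\pi(y)$. Adjoin $y$ to $E_1$ as a source, with $R_y(u)$ edges to each $u\in E_1^0$. This defines a graph $\widehat E$ on $V$. Define $\widehat F$ on $V$ symmetrically.

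The rows of $M_{\widehat E}$ lie in $\ker\pi$. Conversely, modulo the new rows $R_y-y$, every vector of $\mathbb Z^V$ is congruent to one in $\mathbb Z^{E_1^0}$, and on that subgroup $\pi$ has kernel $\Lambda_{E_1}$. Hence $\Lambda_{\widehat E}=\ker\pi$. By symmetry,
$$\Lambda_{\widehat E}=\ker\pi=\Lambda_{\widehat F},\qquad \det M_{\widehat E}=(-1)^{|V|}\det(I-A_E)=\det M_{\widehat F}.$$

Both $\widehat E$ and $\widehat F$ satisfy the hypotheses of Lemma 1, so each is equivalent to a positive graph. These two positive graphs are equivalent by Lemma 2. This proves the first assertion. The second holds because $\Lambda_T=\ker\pi$. ∎

## 3. Proof of Theorem B

**Lemma 4.** *If $E\sim E'$, there is a $K$-algebra isomorphism $L(E)\cong L(E')$ fixing every vertex.*

*Proof.* Let $E'$ arise from the move at an edge $e$ from $u$ to $w\neq u$. Below, $f$ ranges over the edges leaving $w$, which belong to both graphs. Define $\Phi:L(E')\to L(E)$ and $\Psi:L(E)\to L(E')$ by fixing all common generators and setting
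$$\Phi([ef])=ef,\quad \Phi([ef]^*)=f^*e^*,\qquad \Psi(e)=\sum_f[ef]f^*,\quad \Psi(e^*)=\sum_f f[ef]^*.$$
The source and range relations, and orthogonality to the common edges, are immediate. The remaining relations follow from
$$(ef)^*(ef')=\delta_{f,f'}\,r(f),\qquad \sum_f(ef)(ef)^*=ee^*,$$
$$\Psi(e^*)\Psi(e)=\sum_f ff^*=w,\qquad \Psi(e)\Psi(e^*)=\sum_f[ef][ef]^*.$$
Finally, $\Phi\Psi(e)=e\sum_f ff^*=e$ and $\Psi\Phi([ef])=\Psi(e)f=[ef]$, and likewise for the starred generators. So the maps are mutually inverse. ∎

The next lemma is a special case of cancellation over purely infinite simple rings [AGP]. For positive graphs it has a direct proof.

**Lemma 5.** *Let $T$ be a positive graph and $L=L(T)$. For a nonnegative vector $a\in\mathbb Z^{T^0}$, put $P(a)=\bigoplus_u(uL)^{a(u)}$. If $a,b$ are nonnegative and nonzero, and $a-b\in\Lambda_T$, then $P(a)\cong P(b)$.*

*Proof.* The defining relations give
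$$uL=\bigoplus_{s(e)=u}ee^*L\cong\bigoplus_{s(e)=u}r(e)L.\tag{3}$$
Hence $P(a)\cong P(a+m_u)$ whenever $a(u)>0$. For arbitrary $u$, choose $w$ with $a(w)>0$. Since all rows are positive,
$$P(a)\cong P(a+m_w)\cong P(a+m_w+m_u)\cong P(a+m_u).$$
So adding any row to a nonzero nonnegative vector preserves the isomorphism class of the module. As $a-b\in\Lambda_T$, we can write $a+\sum k_um_u=b+\sum l_um_u$ with integers $k_u,l_u\ge0$. The lemma follows. ∎

*Proof of Theorem B.* Apply Proposition 3 to the given isomorphism $G_E\to G_F$. Consider the idempotents
$$p=\sum_{u\in E^0}u,\qquad q=\sum_{u\in F^0}u.$$

Each vertex of $E$ emits the same edges in $\widehat E$ as in $E$. The inclusion of generators therefore defines a homomorphism $L(E)\to pL(\widehat E)p$. Every path of $\widehat E$ starting in $E$ stays in $E$, so by (F1) this map is surjective and nonzero. It is injective because $L(E)$ is simple. The same argument applies to $F$.

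Put $L=L(T)$. Lemma 4 now gives
$$L(E)\cong pLp,\qquad L(F)\cong qLq.$$
By Proposition 3, $\mathbf 1_E-\mathbf 1_F\in\Lambda_T$. So Lemma 5 gives $pL\cong qL$, and
$$L(E)\cong\operatorname{End}_L(pL)\cong\operatorname{End}_L(qL)\cong L(F).\qquad∎$$

## 4. Proof of Theorem A

We need the standard presentation of $K_0^{\rm gr}$ (see [Ha, AP]). For completeness we include its proof, which uses the filtration of the degree-zero part from [AMP]. Put $t=x^{-1}$.

**Lemma 6.** *Let $E$ be a finite graph without sinks, and put $L=L(E)$ and $A=A_E$. The $\mathbb Z[t,t^{-1}]$-module $K_0^{\rm gr}(L)$ is presented by the generators $[uL]$, $u\in E^0$, with the rows of $I-tA$ as relations.*

*Proof.* Let $N$ be the module with this presentation, on generators $u\in E^0$. Keeping track of degrees in (3) gives $[uL]=t\sum_{s(e)=u}[r(e)L]$. So $u\mapsto[uL]$ defines a module homomorphism $\theta:N\to K_0^{\rm gr}(L)$. We show that it is bijective.

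Let $n=|E^0|$, and let $W$ be the set of vertices reachable from a cycle. For each $k\ge n$, the ranges of the paths of length $k$ are exactly the vertices in $W$.

As an abelian group, $N$ is the direct limit of copies of $\mathbb Z^{E^0}$ under right multiplication by $A$, with $u$ in the $k$-th copy representing $t^ku$. Since $\mathbb Z^WA\subseteq\mathbb Z^W$ and $\mathbb Z^{E^0}A^n\subseteq\mathbb Z^W$, we have $N=\varinjlim(\mathbb Z^W,A)$.

By (F1), $L_0$ is the increasing union of the algebras
$$Q_k=\operatorname{span}\{\alpha\beta^*:|\alpha|=|\beta|=k,\ r(\alpha)=r(\beta)\},\qquad k\ge n.$$
The spanning elements are matrix units, with one block for each $w\in W$. Thus $K_0(Q_k)=\mathbb Z^W$, where $w$ corresponds to $[\alpha\alpha^*]$ for any path $\alpha$ of length $k$ ending at $w$. The identity $\alpha\alpha^*=\sum_{s(e)=w}(\alpha e)(\alpha e)^*$ shows that the connecting maps are given by $A$. Hence $N\cong K_0(L_0)$.

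We next check the hypothesis of (F3). First, $1=\sum_e ee^*\in L_1L_{-1}$. Second, for each path $\alpha$ of length $n$, choose a path $\beta_\alpha$ of length $n+1$ with the same range. Then
$$1=\sum_{|\alpha|=n}(\alpha\beta_\alpha^*)(\beta_\alpha\alpha^*)\in L_{-1}L_1.$$
So $N\cong K_0(L_0)\cong K_0^{\rm gr}(L)$. For $k\ge n$ and $w\in W$, this composite sends $t^kw$ to $[\alpha\alpha^*L]=t^k[wL]$. It therefore equals $\theta$. ∎

*Proof of Theorem A.* By Lemma 6 and (F4), the polynomials $\det(I-tA_E)$ and $\det(I-tA_F)$ generate the same ideal of $\mathbb Z[t,t^{-1}]$. They therefore differ by a unit factor $\pm t^k$. Both have constant term $1$, so they are equal. Setting $t=1$ gives $\det(I-A_E)=\det(I-A_F)$.

Lemma 6 also gives
$$K_0^{\rm gr}(L(E))\big/(1-t)K_0^{\rm gr}(L(E))\cong G_E,$$
with $[L(E)]=\sum_u[uL(E)]$ mapping to $[\mathbf 1_E]$. The same holds for $F$. So the given module isomorphism induces an isomorphism $G_E\to G_F$ taking $[\mathbf 1_E]$ to $[\mathbf 1_F]$. Theorem B now gives $L(E)\cong L(F)$. ∎

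**Remark (Franks' theorem).** Suppose $A_E$ and $A_F$ are irreducible and are not permutation matrices, so that $E$ and $F$ are admissible. Adding sources does not change the set of bi-infinite paths $(\xi_i)$ of a graph. The move at an edge $e$ replaces the edge shift by its first-return map to the cross-section $\{\xi:\xi_{-1}\ne e\}$, so it is a flow equivalence. Proposition 3 therefore shows that the two edge shifts are flow equivalent whenever $G_E\cong G_F$ and $\det(I-A_E)=\det(I-A_F)$. Thus Section 2 also proves the main theorem of [F].
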